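\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\Vir}{\mathfrak{Vir}}\newcommand{\tens}{\boxtimes}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}\newcommand{\Id}{\mathrm{Id}}
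\newcommand{\iHom}{\underline{\mathrm{Hom}}}\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}\newcommand{\Coker}{\mathrm{Coker}\,}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Rigidity, fusion, and projective covers]{Rigidity, fusion, and projective covers in logarithmic minimal models at $(p,q)$-central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cO_{c_{p,q}}$ be the braided tensor category of $C_1$-cofinite modules for the universal Virasoro vertex operator algebra at central charge $c_{p,q}=1-\frac{6(p-q)^2}{pq}$, where $p,q\geq 2$ are relatively prime. McRae and Sopin proved that the Kac module $\cK_{r,s}$ is rigid when $r\leq p$ and $s\leq q$, and computed its fusion with $\cK_{1,2}$ and $\cK_{2,1}$ for all $r,s$. We show that an object of $\cO_{c_{p,q}}$ is rigid exactly when it is flat, and that $\cK_{r,s}$ is rigid exactly when $p\mid r$, or $q\mid s$, or both $r<p$ and $s<q$. We decompose the fusion product of any two Kac modules, and of any two simple modules, into indecomposable summands. We also prove the conjecture of McRae and Sopin that the subcategory $\cO^0_{c_{p,q}}$ of modules inducing to untwisted modules for the triplet algebra $W_{p,q}$ has enough projectives, and we construct the projective cover of every simple module.
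\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For relatively prime integers $p,q\geq 2$, the Virasoro Lie algebra $\Vir$ at central charge $c_{p,q}=1-\frac{6(p-q)^2}{pq}$ governs two different chiral conformal field theories. The first is the rational minimal model, whose vertex operator algebra $L_{c_{p,q}}$ is simple and has a semisimple module category \cite{Wa}. The second is the logarithmic minimal model $\mathcal{LM}(p,q)$ \cite{PRZ}, in which $L_0$ may act with Jordan blocks. Its vertex operator algebra is the non-simple universal Virasoro algebra $V_{c_{p,q}}$. Physicists have made detailed predictions about fusion in $\mathcal{LM}(p,q)$; see for example \cite{EF,RP,MR,MRR}. A mathematical setting for these predictions is the category $\cO_{c_{p,q}}$ of $C_1$-cofinite $V_{c_{p,q}}$-modules, which by \cite{CJORY} is a braided tensor category in the sense of \cite{HLZ}, with fusion product $\tens$.

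The structure of $\cO_{c_{p,q}}$ was first investigated by McRae and Sopin \cite{MS1}, through the Kac modules $\cK_{r,s}$, $r,s\in\ZZ_{\geq1}$, of \cite{MRR}. Their main theorem says that $\cK_{r,s}$ is rigid for $r\leq p$ and $s\leq q$, describes $\cK_{1,2}\tens\cK_{r,s}$ and $\cK_{2,1}\tens\cK_{r,s}$, and identifies $\cK_{r,1}\tens\cK_{1,s}$ with $\cK_{r,s}$. They also showed that $\cK_{r,q+1}$ for $r<p$ and $\cK_{p+1,s}$ for $s<q$ are not rigid. Three problems were left open: to decide which other Kac modules are rigid, to compute general fusion products, and to find a natural subcategory with enough projectives. (The whole category has no non-zero projective object.) For the third problem they later proposed the subcategory $\cO^0_{c_{p,q}}$ of modules that induce to untwisted modules for the triplet algebra $W_{p,q}$, and they conjectured that it has enough projectives \cite{MS2}.

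Several related results have appeared since \cite{MS1}. The products $\cL_{mp-1,1}\tens\cL_{np-1,1}$ of certain simple modules were computed in \cite{MS2}. McRae and Yang \cite{MY2} constructed tensor functors to $\cO_{c_{p,q}}$ from two categories of $\widehat{\mathfrak{sl}}_2$-modules, whose projective objects are the tilting modules for quantum $\mathfrak{sl}_2$. Xu \cite{Xu} identified these functors with Drinfeld--Sokolov reduction. Each functor accounts for one edge of the Kac table. For $W_{p,q}$ itself, Nakano determined the projective covers \cite{Na1} and many fusion rules \cite{Na2}, confirming predictions such as those in \cite{GRW}. The general rigidity theorem of \cite{McR} does not apply here, since $V_{c_{p,q}}$ is neither simple nor self-contragredient.

In this paper we solve the three problems. To state the result, let $\cT^+_r$ and $\cT^-_s$ be the images in $\cO_{c_{p,q}}$ of the indecomposable tilting modules of highest weights $r-1$ and $s-1$ under the two functors. They are direct summands of $\cK_{2,1}^{\tens(r-1)}$ and $\cK_{1,2}^{\tens(s-1)}$, respectively. For $n\geq1$, $0\leq a<p$, and $0\leq b<q$, set
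\begin{equation}\label{eqn:S_and_P}
\cS^n_{a,b}=\cL_{np+a,q-b},\qquad \cP^n_{a,b}=\cT^+_{np+a}\tens\cT^-_{q+b},
\end{equation}
where $\cL_{r,s}$ is the simple module of lowest conformal weight $h_{r,s}$. The $\cS^n_{a,b}$ are the simple objects that are not $L_{c_{p,q}}$-modules. Next let
\[
J(r,r')=\{|r-r'|+1,\ |r-r'|+3,\ \ldots,\ r+r'-1\}.
\]
For $\ell\in\{p,q\}$, write $r=m\ell+a$ and $r'=m'\ell+a'$ with $0\leq a,a'<\ell$, and define
\begin{align*}
A_\ell(r,r')&=\{(m+m')\ell+c\ :\ |a-a'|<c<\min(a+a',2\ell-a-a'),\ a+a'+c\text{ odd}\},\\
B_\ell(r,r')&=\{k\in J(r,r')\ :\ \ell\mid k\ \text{ or }\ \#\{k'\in J(r,r'): k'\leq k,\ k'\equiv\pm k\bmod 2\ell\}\text{ is even}\}.
\end{align*}
No element of $A_\ell(r,r')$ is divisible by $\ell$, and every element of $B_\ell(r,r')$ is at least $\ell$.

\begin{Theorem}\label{thm:main}
Let $p,q\geq2$ be relatively prime.
\begin{enumerate}
\item (Theorems \ref{thm:flat} and \ref{thm:Kac_rigid}, Corollary \ref{cor:simple_rigid}) An object $W$ of $\cO_{c_{p,q}}$ is rigid if and only if $W\tens\bullet$ is exact. The Kac module $\cK_{r,s}$ is rigid if and only if $p\mid r$, or $q\mid s$, or both $r<p$ and $s<q$. The simple module $\cL_{r,s}$ is rigid if and only if $p\mid r$ or $q\mid s$.

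\item (Theorem \ref{thm:Kac_fusion}) Let $r,s,r',s'\in\ZZ_{\geq1}$. Abbreviate $A_p(r,r')$, $B_p(r,r')$, $A_q(s,s')$, $B_q(s,s')$ to $A_p$, $B_p$, $A_q$, $B_q$. Then
\begin{equation}\label{eqn:main_fusion}
\begin{split}
\cK_{r,s}\tens\cK_{r',s'}\cong{}&\bigoplus_{k\in A_p,\,l\in A_q}\cK_{k,l}\ \oplus\bigoplus_{k\in B_p,\,l\in A_q}(\cT^+_k\tens\cK_{1,l})\\
&\oplus\bigoplus_{k\in A_p,\,l\in B_q}(\cK_{k,1}\tens\cT^-_l)\ \oplus\bigoplus_{\substack{mp+a\in B_p\\ nq+b\in B_q}}\ \bigoplus_{j\in J(m,n)}\cP^j_{a,b},
\end{split}
\end{equation}
where $0\leq a<p$ and $0\leq b<q$ in the last sum. Every displayed summand is indecomposable.

\item (Theorems \ref{thm:proj_nonminimal} and \ref{thm:proj_minimal}) The category $\cO^0_{c_{p,q}}$ has enough projectives. The projective cover of $\cS^n_{a,b}$ is $\cP^n_{a,b}$. For $1\leq a<p$ and $1\leq b<q$, the projective cover of $\cL_{a,b}$ has length $9$. It is obtained by inducing a rank $3$ Jordan block of $L_0$ with eigenvalue $h_{a,b}$ and dividing by the radical of the Shapovalov form. All these projective covers are self-contragredient.
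\end{enumerate}
\end{Theorem}

We also decompose the fusion product of any two simple modules (Theorem \ref{thm:simple_fusion}). Our proofs take the main theorem of \cite{MS1} as input.

We now describe the methods and their sources. For part (2), we resolve dual Weyl modules for quantum $\mathfrak{sl}_2$ by tilting modules, so that their tensor product decompositions pass to $\cO_{c_{p,q}}$ by right exactness of $\tens$ alone. The quantum group decomposition is essentially known, and it was used in \cite{BGT,GV} to predict Virasoro fusion rules; see also \cite{MR}. The additional work here is to combine the two edges of the Kac table and to prove that the resulting summands are indecomposable.

For part (1), we show that rigid objects are closed under extensions and kernels of surjections. Statements of this kind are known under other hypotheses; see \cite[Section 4]{EP} and \cite[Appendix C]{CS}. Our version needs only that the simple modules and the contragredient $V_{c_{p,q}}'$ are quotients of rigid objects. It reduces non-rigidity to an obstruction found in \cite{MS1}, which comes from tensoring with $\cL_{1,1}$.

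For part (3), we first prove that $\cK_{p,q}$ is projective in $\cO^0_{c_{p,q}}$ and then tensor it with rigid modules. This follows the strategy of \cite{MY1} at central charge $c_{p,1}$, although our proof of projectivity is different. The strategy cannot reach the simple $L_{c_{p,q}}$-modules, because tensoring with $\cK_{p,q}$ annihilates them. We treat these modules by playing the injectivity of the $\cP^n_{a,b}$ against the Jantzen filtration. The resulting composition factors are consistent with those found for $W_{p,q}$ in \cite{GRW,Na1}, but we do not use the representation theory of $W_{p,q}$.

The paper is arranged as follows. Section \ref{sec:Vir} collects the facts about $\cO_{c_{p,q}}$ that we need, and Section \ref{sec:tilting} relates Kac modules to quantum $\mathfrak{sl}_2$. Sections \ref{sec:rigidity}, \ref{sec:fusion}, and \ref{sec:projective} treat rigidity, fusion, and projective covers, respectively. Section \ref{sec:conclusion} lists some remaining questions.

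\section{The Virasoro algebra and its tensor category}\label{sec:Vir}

From now on we write $\cO=\cO_{c_{p,q}}$. Its objects are the finite-length $\Vir$-modules of central charge $c_{p,q}$ whose composition factors are among the $\cL_{r,s}$, and $\tens$ is right exact \cite{CJORY,HLZ}. We write $W'$ for the contragredient of $W$ and $[W:S]$ for the multiplicity of a simple module $S$ in $W$. Since $c_{p,q}=c_{q,p}$, every statement below has a mirror image in which $p$ and $q$ are exchanged and all labels are transposed. We use these mirror images freely.

\subsection{Simple modules and Verma modules}\label{subsec:Verma}

Put $h(\lambda)=\frac{\lambda^2-(p-q)^2}{4pq}$, so that
\[
h_{r,s}=h(qr-ps),\qquad h_{r,s}+rs=h(qr+ps).
\]
Let $\cV_h$ be the Verma module of lowest weight $h$, let $\cV_{r,s}=\cV_{h_{r,s}}$, and let $\cL(\lambda)$ be the simple quotient of $\cV_{h(\lambda)}$. The simple objects of $\cO$ are the $\cL(\lambda)$ for $\lambda\in\ZZ_{\geq0}$, and they are self-contragredient.

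We call $\cL_{a,b}\cong\cL_{p-a,q-b}$ \emph{minimal} if $1\leq a<p$ and $1\leq b<q$. The $L_{c_{p,q}}$-modules in $\cO$ are the finite direct sums of minimal modules \cite{Wa}. Every other simple object is exactly one of the modules
\[
\cS^n_{a,b}=\cL_{np+a,q-b}=\cL_{p-a,nq+b}=\cL\big((n-1)pq+qa+pb\big),
\]
where $n\geq1$, $0\leq a<p$, and $0\leq b<q$. We abbreviate $\cG_n=\cS^n_{p-1,q-1}=\cL_{(n+1)p-1,1}$.

We use the following consequences of the Feigin--Fuchs embedding diagrams \cite{FF,IK}, which are displayed in \cite[Section 2.1]{MS1}. Verma modules are multiplicity-free. The module $\cV_{p,q}$ is uniserial, with composition factors $\cS^1_{0,0},\cS^3_{0,0},\cS^5_{0,0},\ldots$ from the top. If $\cL_{a,b}$ is minimal, the composition factors of $\cV_{a,b}$ fall into \emph{layers}. Layer $0$ is $\cL_{a,b}$, and layer $n\geq1$ is
\[
\{\cS^n_{a,b},\ \cS^n_{p-a,q-b}\}\quad(n\text{ odd}),\qquad \{\cS^n_{p-a,b},\ \cS^n_{a,q-b}\}\quad(n\text{ even}).
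\]
Each factor in layer $n$ is the top of a Verma submodule, whose remaining factors are those in the layers above $n$. The maximal submodule of $\cV_{a,b}$ is the sum of the two Verma submodules of layer $1$. Any Verma module that shares a composition factor with $\cV_{a,b}$ embeds in $\cV_{a,b}$.

\begin{Lemma}\label{lem:ext}
\begin{enumerate}
\item Let $0\to S_1\to E\to S_2\to0$ be non-split, with $S_1\not\cong S_2$ simple. If $S_2$ has the smaller lowest weight, then $E$ is a quotient of a Verma module. Otherwise $E'$ is.
\item If an indecomposable object of $\cO$ has a minimal composition factor $\cL_{a,b}$, then all its composition factors occur in $\cV_{a,b}$.
\item A self-extension of a simple module splits if $L_0$ acts on it diagonalizably.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), after passing to $E'$ if necessary, a vector of lowest weight generates a highest-weight submodule that surjects onto the simple quotient. This submodule is everything because the sequence does not split. Part (2) follows from (1) and the last fact recalled above. For (3), each non-zero vector of lowest weight generates a highest-weight module whose composition factors are all isomorphic. Such a module is simple, so the extension is a sum of simple submodules.
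\end{proof}

\subsection{Kac modules}

The Kac module $\cK_{r,s}$ is generated by the vectors of weight less than $h_{r,s}+rs$ in the Feigin--Fuchs module $\mathcal{F}_{r,s}$. In particular $L_0$ is diagonalizable on it. We set $\cK_{r,0}=\cK_{0,s}=0$ and
\[
V=\cK_{1,1},\qquad X=\cK_{2,1},\qquad Y=\cK_{1,2}.
\]
The module $V$ is the unit object $V_{c_{p,q}}$. The following properties can be read from the diagrams in \cite[Section 2.3]{MS1}.
\begin{itemize}
\item[(K1)] $\cK_{r,s}$ is multiplicity-free, and its composition factors $\cL(\lambda)$ satisfy $\lambda\equiv\pm qr\pm ps\bmod 2pq$. Thus $p\mid\lambda$ if and only if $p\mid r$, and $q\mid\lambda$ if and only if $q\mid s$.
\item[(K2)] $\cK_{r,s}$ is indecomposable unless $p\mid r$ and $q\mid s$, and $\cK_{mp,nq}\cong\bigoplus_{j\in J(m,n)}\cS^j_{0,0}$.
\item[(K3)] $\cK_{r,s}$ is a quotient of $\cV_{r,s}$ if $r\leq p$ or $s\leq q$. We have $\cK_{np,q-b}\cong\cS^n_{0,b}$ for $0\leq b<q$, and there is a non-split exact sequence $0\to\cG_1\to V\to\cL_{1,1}\to0$.
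\item[(K4)] For $0\leq a<p$ and $0\leq b<q$, the module $\cK_{mp+a,nq+b}$ has a minimal composition factor if and only if $m=n$ and $ab\neq0$. In that case $\cL_{a,b}$ is the only one.
\end{itemize}

The next theorem combines Theorems 5.7, 5.10, 6.5, 6.7, 6.8, Propositions 5.8, 5.12, and Lemma 5.11 of \cite{MS1}.

\begin{Theorem}[McRae--Sopin]\label{thm:MS}
\begin{enumerate}
\item $\cK_{r,s}$ is rigid and self-dual for $r\leq p$, $s\leq q$. The intrinsic dimension of $X$ is $-2\cos(\pi q/p)$.
\item For all $r,s\geq1$ we have $\cK_{r,1}\tens\cK_{1,s}\cong\cK_{r,s}$, and there is an exact sequence $0\to\cK_{r-1,s}\to X\tens\cK_{r,s}\to\cK_{r+1,s}\to0$, which splits if $p\nmid r$.
\item $X\tens\cS^n_{a,b}\cong\cS^n_{a-1,b}\oplus\cS^n_{a+1,b}$ for $1\leq a\leq p-1$, where $\cS^n_{p,b}=0$.
\item If $L$ is an $L_{c_{p,q}}$-module, then so is $W\tens L$ for every $W$ in $\cO$. Minimal modules are not rigid.
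\end{enumerate}
\end{Theorem}

By (K3) and part (2), \emph{every simple object of $\cO$ is a quotient of a rigid object $X^{\tens i}\tens Y^{\tens j}$}.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item If $W$ has no minimal quotient and $L$ is an $L_{c_{p,q}}$-module, then $W\tens L=0$.
\item $\cS^n_{a,b}\cong\cK_{p-a,q-b}\tens\cG_n$. In particular, $\cK_{p,1}\tens\cG_n\cong\cK_{np,1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The module $W\tens\cL_{1,1}$ is both a quotient of $W$ and a direct sum of minimal modules, so it vanishes. The action of $L_{c_{p,q}}=\cL_{1,1}$ on $L$ gives a surjection $\cL_{1,1}\tens L\to L$, so $W\tens L=0$.

(2) Parts (2) and (3) of Theorem \ref{thm:MS}, induction on $i$, and Krull--Schmidt cancellation give $\cK_{i,1}\tens\cS^n_{p-1,b}\cong\cS^n_{p-i,b}$ for $1\leq i\leq p$. Combine this with its mirror image.
\end{proof}

\subsection{Internal Homs and Grothendieck groups}

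Contragredients make $\cO$ a Grothendieck--Verdier category \cite[Theorem 2.12]{ALSW}. Hence the functor $\bullet\tens W$ has the right adjoint
\[
Z\longmapsto\iHom(W,Z)=(W\tens Z')'.
\]
Put $W^*=\iHom(W,V)$. Evaluation induces morphisms
\[
\phi_{W,Z}:Z\tens W^*\lra\iHom(W,Z),
\]
natural in $W$ and $Z$. As in any closed monoidal category \cite{DP,BD}, $\phi_{W,Z}$ is an isomorphism when $Z$ is rigid, and $W$ is rigid (with dual $W^*$) if and only if $\phi_{W,Z}$ is an isomorphism for all $Z$. Rigid objects are flat, meaning that tensoring with them is exact, and they are closed under tensor products and direct summands. If $R$ is rigid and self-dual, then
\begin{equation}\label{eqn:contra}
(R\tens W)'\cong\iHom(R,W')\cong R\tens W'.
\end{equation}

We write $\langle W\rangle$ for the class of $W$ in the split Grothendieck ring of $\cO$, and $[W]$ for its class in the ordinary Grothendieck group. By the Krull--Schmidt theorem, $\langle W\rangle$ determines $W$ up to isomorphism. Let $x=\langle X\rangle$ and $y=\langle Y\rangle$. The pairing $\dim\Hom(\cdot,\cdot)$ extends to a bilinear form $(\cdot,\cdot)$ on the split ring, for which multiplication by $x$ and by $y$ is self-adjoint. By \eqref{eqn:contra}, these multiplications commute with $\langle W\rangle\mapsto\langle W'\rangle$. They also descend to the ordinary Grothendieck group, since $X$ and $Y$ are flat.

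Define polynomials $\chi_r$ for $r\in\ZZ$ and $\tau_a$ for $a\geq0$ by
\[
\chi_r(z+z^{-1})=\frac{z^r-z^{-r}}{z-z^{-1}},\qquad\tau_0=1,\qquad\tau_a(z+z^{-1})=z^a+z^{-a}\quad(a\geq1).
\]
Then $\tau_a\chi_r=\chi_{r+a}+\chi_{r-a}$ for $a\geq1$, and Theorem \ref{thm:MS}(2) gives
\begin{equation}\label{eqn:Kac_class}
[\cK_{r,s}]=\chi_r(x)\chi_s(y)[V].
\end{equation}

\section{Tilting modules and Kac modules}\label{sec:tilting}

\subsection{Tensor products of dual Weyl modules}

Let $\zeta=e^{\pi iq/p}$, and let $\cC$ be the category of finite-dimensional weight modules for Lusztig's quantum group $U_\zeta(\mathfrak{sl}_2)$. Let $\nabla_r$ and $T_r$ be the dual Weyl module and the indecomposable tilting module of highest weight $r-1$. We regard characters as polynomials in the character of $\nabla_2$, so that $\ch\nabla_r=\chi_r$. A module is \emph{good} if it has a filtration by dual Weyl modules. The following facts are standard \cite{An,AT}; see also \cite[Section 6.1]{MY2}.
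\begin{itemize}
\item[(T1)] Good modules are closed under tensor products, extensions, and cokernels of injections. If $T$ is tilting and $M$ is good, then $\mathrm{Ext}^1(T,M)=0$.
\item[(T2)] $T_r=\nabla_r$ if $r\leq p$ or $p\mid r$. For $r,m\geq1$ and $1\leq a<p$, there are exact sequences (with $\nabla_0=0$)
\begin{gather}
0\lra\nabla_{r-1}\lra\nabla_2\otimes\nabla_r\lra\nabla_{r+1}\lra0,\label{eqn:Weyl_seq}\\
0\lra\nabla_{mp-a}\lra T_{mp+a}\lra\nabla_{mp+a}\lra0,\label{eqn:tilt_seq}
\end{gather}
and $T_{mp+a}$ has a non-zero nilpotent endomorphism.
\item[(T3)] Tilting modules are self-dual, closed under $\otimes$, and determined by their characters. The projective objects of $\cC$, which are also the injective objects, are the direct sums of the $T_r$ with $r\geq p$. They form a tensor ideal.
\item[(T4)] For $1\leq a,a'<p$, the module $\nabla_a\otimes\nabla_{a'}$ is the direct sum of $\bigoplus_{c\in A_p(a,a')}\nabla_c$ and a projective module.
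\end{itemize}
The next result is essentially known (compare \cite{BGT,GV}). We prove it in the form we need.

\begin{Proposition}\label{prop:Weyl_tensor}
For $r,r'\geq1$,
\[
\nabla_r\otimes\nabla_{r'}\cong\bigoplus_{k\in A_p(r,r')}\nabla_k\ \oplus\bigoplus_{k\in B_p(r,r')}T_k.
\]
\end{Proposition}
\begin{proof}
Write $r=mp+a$ and $r'=m'p+a'$ with $0\leq a,a'<p$. If $aa'=0$, then the tensor product is projective and $A_p(r,r')$ is empty. Otherwise, let $\Sigma$ be the suspension in the stable category of $\cC$, which commutes with tensoring, and let $\sigma(c)=p-c$. By \eqref{eqn:tilt_seq}, $\nabla_{mp+a}$ is stably isomorphic to $\Sigma^m\nabla_{\sigma^m(a)}$. We have $A_p(\sigma(a),a')=\sigma(A_p(a,a'))$, so (T4) gives stable isomorphisms
\[
\nabla_r\otimes\nabla_{r'}\simeq\bigoplus_{c\in A_p(a,a')}\Sigma^{m+m'}\nabla_{\sigma^{m+m'}(c)}\simeq\bigoplus_{k\in A_p(r,r')}\nabla_k.
\]
These $\nabla_k$ are indecomposable and not projective. So in all cases $\nabla_r\otimes\nabla_{r'}$ is the direct sum of $\bigoplus_{k\in A_p(r,r')}\nabla_k$ and a projective module $P$.

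We find $P$ from $\chi_r\chi_{r'}=\sum_{k\in J(r,r')}\chi_k$. Each $k\in J(r,r')$ divisible by $p$ contributes one summand $T_k$. Group the other elements of $J(r,r')$ into classes under $k\equiv\pm k'\bmod 2p$, and let $k_1<\cdots<k_t$ be one class. An element $(m+m')p+c$ of $A_p(r,r')$ is the largest in its class, because the next equivalent integer is $(m+m'+2)p-c>r+r'$. So this class contributes to $\ch P$ the sum $\chi_{k_1}+\cdots+\chi_{k_t}$, with the last term possibly omitted. By \eqref{eqn:tilt_seq}, the indecomposable projectives in this class have characters $\chi_{k'}+\chi_k$, where $k'<k$ are consecutive equivalent integers. The only possible summands are therefore $T_{k_2},T_{k_4},\ldots$, each once, as claimed.
\end{proof}

\subsection{From quantum \texorpdfstring{$\mathfrak{sl}_2$}{sl2} to the Virasoro algebra}

The object $X$ is self-dual of intrinsic dimension $-\zeta-\zeta^{-1}$. By \cite[Theorem 2.4]{Os}, there is therefore a linear monoidal functor $\Phi$ from tilting modules to $\cO$ with $\Phi(T_2)=X$; this is the starting point of \cite{MY2}. We define $\cT^+_r=\Phi(T_r)$, and we define $\cT^-_s$ by the mirror construction using $Y$. These modules are rigid and self-dual. The next two propositions, with $s=1$ in the second, also follow from \cite{Xu}. We give short direct proofs.

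\begin{Proposition}\label{prop:Psi}
The functor $\Phi$ extends to an additive functor $\Psi$ from good modules to $\cO$ with the following properties. It takes short exact sequences of good modules to right exact sequences, there are natural isomorphisms $\Psi(M\otimes N)\cong\Psi(M)\tens\Psi(N)$, and $\Psi(\nabla_r)\cong\cK_{r,1}$ for all $r\geq1$.
\end{Proposition}
\begin{proof}
By (T1), tilting modules are projective in the exact category of good modules. Splicing the sequences \eqref{eqn:tilt_seq} and using the horseshoe lemma, every good module $M$ has a finite tilting resolution $C_\bullet\to M$. Conversely, any finite tilting resolution has good syzygies by (T1), so it is a projective resolution in this exact category. Thus
\[
\Psi(M)=\Coker\big(\Phi(C_1)\to\Phi(C_0)\big)
\]
is a well-defined additive right exact functor extending $\Phi$. The tensor product of resolutions of $M$ and $N$ is a finite tilting resolution of $M\otimes N$. Right exactness of $\tens$ then gives $\Psi(M\otimes N)\cong\Psi(M)\tens\Psi(N)$.

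We have $\Psi(\nabla_r)\cong\cK_{r,1}$ for $r=1,2$. Suppose this holds up to some $r\geq2$, and let $j:\nabla_{r-1}\to\nabla_2\otimes\nabla_r$ be the injection in \eqref{eqn:Weyl_seq}. Then $\Psi(\nabla_{r+1})$ is the cokernel of $\Psi(j):\cK_{r-1,1}\to X\tens\cK_{r,1}$.

We claim that $\Psi(j)\neq0$. Under the self-duality of $\nabla_2$, the map $j$ corresponds to a non-zero map $\pi:\nabla_2\otimes\nabla_{r-1}\to\nabla_r$, which factors through $\Id\otimes j$. A map into $\nabla_r$ is determined by its effect on the weight space of weight $r-1$. So $\pi$ is a multiple of the surjection in \eqref{eqn:Weyl_seq} for $r-1$. Hence $\Psi(\pi)$ is a surjection onto $\cK_{r,1}\neq0$ that factors through $\Id\tens\Psi(j)$, which proves the claim.

Finally, $h_{r-1,1}-h_{r+1,1}=1-qr/p\notin\ZZ_{\geq0}$. By Theorem \ref{thm:MS}(2), the space of weight $h_{r-1,1}$ in $X\tens\cK_{r,1}$ is therefore a line, and it generates the submodule $\cK_{r-1,1}$. This submodule must be the image of $\Psi(j)$, so the cokernel is $\cK_{r+1,1}$.
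\end{proof}

In particular, $\cT^+_r\cong\cK_{r,1}$ if $r\leq p$ or $p\mid r$. Comparing characters of tilting modules gives
\begin{equation}\label{eqn:T_class}
\langle\cT^+_{mp+a}\rangle=\tau_a(x)\langle\cK_{mp,1}\rangle\qquad(m\geq1,\ 0\leq a<p).
\end{equation}
Comparing highest weights shows that $T_r$ is a summand of $T_2^{\otimes(r-k)}\otimes T_k$ for $r\geq k$. Since $\cK_{p,1}$ is simple and not minimal, Lemma \ref{lem:basic}(1) yields
\begin{equation}\label{eqn:T_kills}
\cT^+_r\tens L=0\qquad\text{for }r\geq p\text{ and every $L_{c_{p,q}}$-module }L.
\end{equation}

\begin{Proposition}\label{prop:T_seq}
For $m,s\geq1$ and $1\leq a<p$, there is an exact sequence
\[
0\lra\cK_{mp-a,s}\lra\cT^+_{mp+a}\tens\cK_{1,s}\lra\cK_{mp+a,s}\lra0.
\]
Moreover, $V'$ is a quotient of the rigid module $\cT^+_{2p-1}$.
\end{Proposition}
\begin{proof}
Applying $\Psi(\bullet)\tens\cK_{1,s}$ to \eqref{eqn:tilt_seq} gives a right exact sequence with these terms. By \eqref{eqn:Kac_class} and \eqref{eqn:T_class}, the class of the middle term is $[\cK_{mp-a,s}]+[\cK_{mp+a,s}]$, so the first map is injective. Taking $m=s=1$ and $a=p-1$ embeds $V$ in $\cT^+_{2p-1}$. This module is self-contragredient by \eqref{eqn:T_class}, because $\cK_{p,1}$ is. Hence it surjects onto $V'$.
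\end{proof}

\section{Rigidity and non-rigidity}\label{sec:rigidity}

\subsection{Criteria for rigidity}

\begin{Lemma}\label{lem:pure}
Let $0\to A\to B\to C\to0$ be exact with $C$ rigid, and let $Z$ be simple or $Z=V'$. Then $0\to A\tens Z\to B\tens Z\to C\tens Z\to0$ is exact.
\end{Lemma}
\begin{proof}
In both cases there is an exact sequence $0\to N\to R\to Z\to0$ with $R$ rigid. The given sequence stays right exact after tensoring with $N$, and stays exact after tensoring with $R$. By the snake lemma, the kernel of $A\tens Z\to B\tens Z$ is a quotient of the kernel of $C\tens N\to C\tens R$. The latter is zero because $C$ is flat.
\end{proof}

\begin{Theorem}\label{thm:flat}
\begin{enumerate}
\item An object of $\cO$ is rigid if and only if it is flat.
\item If $0\to A\to B\to C\to0$ is exact and $C$ is rigid, then $A$ is rigid if and only if $B$ is.
\item If $W$ is rigid and $W\tens\cL_{1,1}=0$, then $W^*\cong W'$.
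\end{enumerate}
\end{Theorem}
\begin{proof}
Fix $W$ and write $\phi_Z=\phi_{W,Z}$. The source of $\phi_Z$ is right exact in $Z$ and the target is left exact. So an exact sequence $0\to Z_1\to Z\to Z_2\to0$ gives an exact sequence
\begin{equation}\label{eqn:snake}
\Ker\phi_{Z_1}\to\Ker\phi_Z\to\Ker\phi_{Z_2}\to\Coker\phi_{Z_1}\to\Coker\phi_Z\to\Coker\phi_{Z_2}.
\end{equation}
By induction on length, $W$ is rigid as soon as $\phi_Z$ is an isomorphism for every simple $Z$.

(1) Suppose $W$ is flat, so that $\iHom(W,\bullet)$ is exact. Let $Z$ be simple, and choose an exact sequence $0\to N\to R\to Z\to0$ with $R$ rigid. Since $\phi_R$ is an isomorphism and $\iHom(W,R)\to\iHom(W,Z)$ is surjective, $\phi_Z$ is surjective. By \eqref{eqn:snake} and induction on length, $\phi_U$ is then surjective for every object $U$, in particular for $U=N$. Now \eqref{eqn:snake} places $\Ker\phi_Z$ between $\Ker\phi_R=0$ and $\Coker\phi_N=0$. Thus $\phi_Z$ is an isomorphism, and $W$ is rigid.

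(2) Let $Z$ be simple or $Z=V$. Applying Lemma \ref{lem:pure} to $Z'$ and taking contragredients, we see that
\begin{equation}\label{eqn:iHom_seq}
0\lra\iHom(C,Z)\lra\iHom(B,Z)\lra\iHom(A,Z)\lra0
\end{equation}
is exact. The case $Z=V$ says that $0\to C^*\to B^*\to A^*\to0$ is exact. For simple $Z$, the maps $\phi$ therefore send the right exact sequence $Z\tens C^*\to Z\tens B^*\to Z\tens A^*\to0$ to \eqref{eqn:iHom_seq}. Since $\phi_{C,Z}$ is an isomorphism, the snake lemma shows that $\phi_{A,Z}$ and $\phi_{B,Z}$ have isomorphic kernels and isomorphic cokernels.

(3) Tensor the sequence in (K3), and its contragredient, with the flat module $W$. This gives $W\cong W\tens\cG_1\cong W\tens V'$. Hence $W^*=(W\tens V')'\cong W'$.
\end{proof}

\subsection{The rigid Kac modules}

\begin{Proposition}\label{prop:boundary_rigid}
Suppose every composition factor $\cL(\lambda)$ of $W$ satisfies $p\mid\lambda$ or $q\mid\lambda$. Then $W$ is rigid with dual $W'$.
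\end{Proposition}
\begin{proof}
The simple modules with $p\mid\lambda$ are the $\cS^n_{0,b}\cong\cT^+_{np}\tens\cK_{1,q-b}$, which are rigid. The same holds when $q\mid\lambda$. So $W$ is rigid by Theorem \ref{thm:flat}(2). It has no minimal quotient, so its dual is $W'$ by Lemma \ref{lem:basic}(1) and Theorem \ref{thm:flat}(3).
\end{proof}

\begin{Theorem}\label{thm:Kac_rigid}
The Kac module $\cK_{r,s}$ is rigid if and only if $p\mid r$, or $q\mid s$, or both $r<p$ and $s<q$. In the first two cases its dual is $\cK_{r,s}'$.
\end{Theorem}
\begin{proof}
The listed modules are rigid, with the stated duals, by (K1), Proposition \ref{prop:boundary_rigid}, and Theorem \ref{thm:MS}(1). Suppose some other $\cK_{r,s}$ is rigid, and choose one with $r+s$ as small as possible. By symmetry we may assume $r=mp+a$ with $m\geq1$ and $1\leq a<p$, and we have $q\nmid s$.

Consider the exact sequence of Proposition \ref{prop:T_seq}. Its middle term is a summand of $X^{\tens a}\tens\cK_{mp,s}$, so it is rigid. By Theorem \ref{thm:flat}(2), $\cK_{mp-a,s}$ is rigid. The choice of $(r,s)$ then forces $mp-a<p$ and $s<q$, so $\cL_{mp-a,s}$ is minimal. It follows that $\cK_{mp-a,s}\tens\cL_{1,1}$ surjects onto $\cL_{mp-a,s}$ and is non-zero. But by Lemma \ref{lem:pure} this module embeds in $\cT^+_{mp+a}\tens\cK_{1,s}\tens\cL_{1,1}$, which is zero by \eqref{eqn:T_kills}. This is a contradiction.
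\end{proof}

\section{Fusion products of Kac modules and simple modules}\label{sec:fusion}

\subsection{The indecomposable summands}

Recall $\cP^n_{a,b}$ from \eqref{eqn:S_and_P}. By \eqref{eqn:T_class}, its mirror image, and \eqref{eqn:Kac_class},
\begin{equation}\label{eqn:P_class}
\langle\cP^n_{a,b}\rangle=\tau_a(x)\tau_b(y)\langle\cS^n_{0,0}\rangle,\qquad
[\cP^n_{a,b}]=\sum_{r\in\{np-a,\,np+a\}}\ \sum_{s\in\{q-b,\,q+b\}}[\cK_{r,s}].
\end{equation}
The sums run over sets, so there is no repetition when $a=0$ or $b=0$.

\begin{Proposition}\label{prop:P}
The module $\cP^n_{a,b}$ is rigid, self-dual, and self-contragredient. Its top and its socle are both isomorphic to $\cS^n_{a,b}$, so it is indecomposable. For $m,n\geq1$, $0\leq a<p$, and $0\leq b<q$,
\begin{equation}\label{eqn:TT}
\cT^+_{mp+a}\tens\cT^-_{nq+b}\cong\bigoplus_{j\in J(m,n)}\cP^j_{a,b}.
\end{equation}
\end{Proposition}
\begin{proof}
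Rigidity and self-duality are clear, and \eqref{eqn:P_class} shows that $\cP^n_{a,b}$ is self-contragredient. By (K2), both sides of \eqref{eqn:TT} have split class $\tau_a(x)\tau_b(y)\langle\cK_{mp,nq}\rangle$. It remains to find the top of $\cP^n_{a,b}$. If $L$ is minimal, then $\Hom(\cP^n_{a,b},L)\cong\Hom(\cT^-_{q+b},\cT^+_{np+a}\tens L)=0$ by \eqref{eqn:T_kills}.

Now fix $n,l,b,b'$. Put $d_a(a')=\dim\Hom(\cP^n_{a,b},\cS^l_{a',b'})$ for $0\leq a,a'<p$, and put $d_a(p)=0$. By \eqref{eqn:P_class} and (K1), $d_a(a')=0$ if exactly one of $a,a'$ is zero. We have $\tau_{a+1}(x)=x\tau_a(x)-c_a\tau_{a-1}(x)$, where the last term is absent for $a=0$, $c_1=2$, and $c_a=1$ for $a\geq2$. Self-adjointness of $x$ and Theorem \ref{thm:MS}(3) therefore give
\[
d_{a+1}(a')=d_a(a'-1)+d_a(a'+1)-c_a\,d_{a-1}(a')\qquad(0\leq a\leq p-2,\ 1\leq a'\leq p-1).
\]
Induction on $a$ yields $d_a(a')=\delta_{a,a'}\,d_0(0)$. Applying the mirror argument to $d_0(0)$, we obtain
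\[
\dim\Hom(\cP^n_{a,b},\cS^l_{a',b'})=\delta_{a,a'}\delta_{b,b'}\dim\Hom(\cS^n_{0,0},\cS^l_{0,0})=\delta_{a,a'}\delta_{b,b'}\delta_{n,l}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:mixed}
If $k\geq p$ and $q\nmid s$, then $U=\cT^+_k\tens\cK_{1,s}$ is indecomposable.
\end{Proposition}
\begin{proof}
Write $k=mp+a$ with $0\leq a<p$. If $a=0$, then $U\cong\cK_{mp,s}$ and (K2) applies. Assume $a\geq1$. It suffices to show that $\End(U)$ is two-dimensional and contains a non-zero nilpotent element.

Let $\kappa=\langle\cK_{mp,s}\rangle=\chi_{mp}(x)\langle\cK_{1,s}\rangle$. Since $\cK_{mp,s}$ is indecomposable and multiplicity-free, $(\kappa,\kappa)=1$. Using \eqref{eqn:T_class} and $\tau_a^2=2+\tau_{2a}$,
\[
\dim\End(U)=(\kappa,\tau_a(x)^2\kappa)=2+\big(\kappa,\ (\chi_{mp+2a}+\chi_{mp-2a})(x)\langle\cK_{1,s}\rangle\big).
\]
We check that the last term vanishes. If $2a\neq p$, then by \eqref{eqn:tilt_seq} the polynomials $\chi_{mp\pm2a}$ are integer combinations of characters $\ch T_r$ with $p\nmid r$. By (K1), the corresponding modules $\cT^+_r\tens\cK_{1,s}$ share no composition factor with $\cK_{mp,s}$. If $2a=p$, then the term equals $\dim\Hom(\cK_{mp,s},\cK_{(m+1)p,s}\oplus\cK_{(m-1)p,s})$. In this case $q$ is odd, and by (K1) the factors $\cL(\lambda)$ of $\cK_{jp,s}$ satisfy $\lambda/p\equiv j+s\bmod2$. So again there are no common factors.

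Let $\nu$ be a non-zero nilpotent endomorphism of $T_k$. The image $T=\mathrm{Im}\,\nu\otimes T_p$ of $\nu\otimes\Id_{T_p}$ is non-zero, projective, and injective. Hence $\Id_T$ factors through $\nu\otimes\Id_{T_p}$. If $\Phi(\nu)\tens\Id_{\cK_{1,s}}$ were zero, we would get $\Phi(T)\tens\cK_{1,s}=0$. But the class of this module is a non-empty sum of classes of Kac modules, by \eqref{eqn:Kac_class}. Thus $\Phi(\nu)\tens\Id_{\cK_{1,s}}$ is a non-zero nilpotent endomorphism of $U$.
\end{proof}

\subsection{Tensor products of two Kac modules}

\begin{Theorem}\label{thm:Kac_fusion}
For all $r,s,r',s'\in\ZZ_{\geq1}$, formula \eqref{eqn:main_fusion} is the decomposition of $\cK_{r,s}\tens\cK_{r',s'}$ into indecomposable modules.
\end{Theorem}
\begin{proof}
Applying $\Psi$ to Proposition \ref{prop:Weyl_tensor} gives
\begin{equation}\label{eqn:edge_fusion}
\cK_{r,1}\tens\cK_{r',1}\cong\bigoplus_{k\in A_p(r,r')}\cK_{k,1}\ \oplus\bigoplus_{k\in B_p(r,r')}\cT^+_k.
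\end{equation}
By Theorem \ref{thm:MS}(2) and the braiding, $\cK_{r,s}\tens\cK_{r',s'}\cong(\cK_{r,1}\tens\cK_{r',1})\tens(\cK_{1,s}\tens\cK_{1,s'})$. Expand the right side using \eqref{eqn:edge_fusion} and its mirror image, and then apply Theorem \ref{thm:MS}(2) and \eqref{eqn:TT}. This gives \eqref{eqn:main_fusion}. The summands are indecomposable by (K2) and Propositions \ref{prop:mixed} and \ref{prop:P}.
\end{proof}

\begin{Remark}
Propositions \ref{prop:T_seq} and \ref{prop:P} and formula \eqref{eqn:P_class} give the composition factors of every summand. As an example, take $(p,q)=(2,3)$. Then $A_2(3,3)=\{5\}$, $B_2(3,3)=\{3\}$, $A_3(4,4)=\{7\}$, and $B_3(4,4)=\{3,5\}$, so
\[
\cK_{3,4}\tens\cK_{3,4}\cong\cK_{5,7}\oplus(\cT^+_3\tens\cK_{1,7})\oplus\cK_{5,3}\oplus(\cK_{5,1}\tens\cT^-_5)\oplus\cP^1_{1,0}\oplus\cP^1_{1,2}.
\]
\end{Remark}

\subsection{Tensor products of two simple modules}

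By Theorem \ref{thm:MS}(4), two minimal modules fuse as they do in the rational minimal model. By Lemma \ref{lem:basic}(1), a minimal and a non-minimal simple module fuse to zero. For the remaining case we use \cite[Theorem 2.1]{MS2}, which in our notation reads
\begin{equation}\label{eqn:GG}
\cG_m\tens\cG_n\cong\bigoplus_{k\in J(m,n)}\widehat{\cG}_k,\qquad\text{where }\widehat{\cG}_1=V'\text{ and }\widehat{\cG}_k=\cG_k\text{ for }k\geq2.
\end{equation}
Write $E_\ell(r,r')=A_\ell(r,r')\cup B_\ell(r,r')$.

\begin{Theorem}\label{thm:simple_fusion}
For any two non-minimal simple modules,
\[
\cS^m_{a,b}\tens\cS^n_{a',b'}\cong\bigoplus_{k\in J(m,n)}\ \bigoplus_{i\in E_p(p-a,p-a')}\ \bigoplus_{j\in E_q(q-b,q-b')}W^k_{i,j},
\]
where $W^k_{i,j}$ is the indecomposable module
\[
W^k_{i,j}=\begin{cases}
\cK_{i,j}'&\text{if }i<p,\ j<q,\ k=1,\\
\cS^k_{p-i,q-j}&\text{if }i<p,\ j<q,\ k\geq2,\\
\cT^+_{i+(k-1)p}\tens\cK_{1,j}&\text{if }i\geq p,\ j<q,\\
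\cK_{i,1}\tens\cT^-_{j+(k-1)q}&\text{if }i<p,\ j\geq q,\\
\cP^k_{i-p,j-q}&\text{if }i\geq p,\ j\geq q.
\end{cases}
\]
\end{Theorem}
\begin{proof}
For $r,r'\leq p$, the right side of \eqref{eqn:edge_fusion} is $\bigoplus_{i\in E_p(r,r')}\cT^+_i$, and every such $i$ is less than $2p$. So Lemma \ref{lem:basic}(2) and \eqref{eqn:GG} give the formula with $W^k_{i,j}=\cT^+_i\tens\cT^-_j\tens\widehat{\cG}_k$. The first two cases now follow from \eqref{eqn:contra} and Lemma \ref{lem:basic}(2). The same two facts give $\cK_{p,1}\tens\widehat{\cG}_k\cong\cK_{kp,1}$ for all $k\geq1$. By \eqref{eqn:T_class}, it follows that $\cT^+_i\tens\widehat{\cG}_k\cong\cT^+_{i+(k-1)p}$ for $p\leq i<2p$. This and its mirror image give the other three cases. Indecomposability was proved above.
\end{proof}

\begin{Corollary}\label{cor:simple_rigid}
The simple module $\cL_{r,s}$ is rigid if and only if $p\mid r$ or $q\mid s$.
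\end{Corollary}
\begin{proof}
By Proposition \ref{prop:boundary_rigid} and Theorem \ref{thm:MS}(4), we need only show that $\cS^n_{a,b}$ is not rigid when $ab\neq0$. By Theorem \ref{thm:simple_fusion}, its tensor square has the summand $W^1_{1,1}=V'$. So it suffices to show that $V'$ is not rigid. Its only simple quotient is $\cG_1$, so $V'\tens\cL_{1,1}=0$. If $V'$ were rigid, its dual would be $V$ by Theorem \ref{thm:flat}(3), and then $V'\cong V$. This contradicts (K3).
\end{proof}

\section{Projective covers}\label{sec:projective}

\subsection{The category \texorpdfstring{$\cO^0$}{O0}}

As a $\Vir$-module, the triplet algebra is $W_{p,q}=V\oplus\bigoplus_{n\geq2}(2n-1)\cdot\cG_{2n-1}$. The category $\cO^0=\cO^0_{c_{p,q}}$ of \cite{MS2} consists of the objects $W$ of $\cO$ for which the induced module $W_{p,q}\tens W$ is untwisted. By the usual criterion for this \cite{CKM}, $W$ lies in $\cO^0$ if and only if its double braiding with $\cG_k$ is the identity for every odd $k\geq3$.

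The hexagon axiom, naturality of the braiding, and right exactness show that $\cO^0$ is closed under direct sums, tensor products, and quotients. It is closed under contragredients by \cite[Section 5]{MS2}, and hence also under submodules. We will use the balancing equation: on $W_1\tens W_2$, the twist $e^{2\pi iL_0}$ equals the double braiding composed with $e^{2\pi iL_0}\tens e^{2\pi iL_0}$.

\begin{Lemma}\label{lem:O0}
\begin{enumerate}
\item $X$ and $Y$ lie in $\cO^0$. Hence so do all simple modules and all $\cP^n_{a,b}$.
\item Let $N\subseteq W$ be objects of $\cO$. If one of $N$ and $W/N$ is minimal and the other lies in $\cO^0$, then $W$ lies in $\cO^0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By Theorem \ref{thm:MS}(3), $X\tens\cG_{2n-1}\cong\cL_{2np-2,1}$ is simple. So the double braiding is the scalar $e^{2\pi i\delta}$, where $\delta=h_{2np-2,1}-h_{2np-1,1}-h_{2,1}=1-nq\in\ZZ$.

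(2) Passing to contragredients if necessary, we may assume that $W/N$ is minimal. By Lemma \ref{lem:basic}(1), the map $\cG_k\tens N\to\cG_k\tens W$ is surjective. The claim follows from naturality of the double braiding.
\end{proof}

Since objects have finite length, an object $P$ of $\cO^0$ is projective in $\cO^0$ if and only if every exact sequence $0\to S\to E\to P\to0$ in $\cO^0$ with $S$ simple splits.

\subsection{Logarithmic deformations of Verma modules}

For $d\geq1$, let $\CC[\epsilon]/(\epsilon^d)$ be the module for the non-negative part of $\Vir$ on which $L_0$ acts by $h+\epsilon$, the $L_n$ with $n>0$ act by zero, and the central charge is $c_{p,q}$. Let $\cM_d(h)$ be the induced $\Vir$-module. It has a filtration by $d$ copies of $\cV_h$, and $\epsilon$ acts on it as the nilpotent part of $L_0$.

The radical of the $\CC[\epsilon]/(\epsilon^d)$-valued Shapovalov form on $\cM_d(h)$ is the largest submodule that meets the lowest weight space trivially. Let $\cQ_d(h)$ be the quotient by this radical. The connection between such modules and multiplicities in the Kac determinant is familiar; compare \cite{GK}.

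\begin{Lemma}\label{lem:Q}
\begin{enumerate}
\item Suppose $W$ has lowest conformal weight $h$, is generated by one vector of $W_{[h]}$, and $\dim W_{[h]}=d$. Then there are surjections $\cM_d(h)\to W\to\cQ_d(h)$.
\item $\cQ_d(h)$ is self-contragredient. It has simple top, and its socle $\epsilon^{d-1}\cQ_d(h)$ is simple. Both have lowest weight $h$.
\item $\cS^3_{0,0}$ is a composition factor of $\cQ_2(h_{p,q})$.
\item If $\cL_{a,b}$ is minimal and $S$ lies in layer $n$ of $\cV_{a,b}$, then $[\cQ_d(h_{a,b}):S]=\max(d-n,0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), the space $W_{[h]}$ is a cyclic $\CC[L_0]$-module, so it is isomorphic to $\CC[\epsilon]/(\epsilon^d)$. The resulting surjection $\cM_d(h)\to W$ is injective on the lowest weight space, so its kernel lies in the radical.

For (2), the coefficient of $\epsilon^{d-1}$ in the Shapovalov form is a non-degenerate contravariant form on $\cQ_d(h)$. Every non-zero submodule meets the lowest weight space, and so contains the vector $\epsilon^{d-1}$. This gives the socle, and the top follows by duality.

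For (3) and (4), let $\cV_h\supseteq\cV^{(1)}\supseteq\cV^{(2)}\supseteq\cdots$ be the Jantzen filtration for the deformation $h+\epsilon$. Fix a weight space, and let $\mathrm{diag}(\epsilon^{e_1},\epsilon^{e_2},\ldots)$ be the Smith normal form of its Gram matrix over $\CC[[\epsilon]]$. In this weight, $\cV^{(k)}$ has dimension $\#\{j:e_j\geq k\}$, while $\cQ_d(h)$ has dimension $\sum_j\max(d-e_j,0)$. The Kac determinant at level $N$ is a non-zero multiple of $\prod_{rs\leq N}(h+\epsilon-h_{r,s})^{P(N-rs)}$, where $P$ is the partition function. Therefore
\[
\ch\cQ_d(h)=\sum_{k=1}^d\ch(\cV_h/\cV^{(k)}),\qquad\sum_{k\geq1}\ch\cV^{(k)}=\sum_{r,s\geq1,\ h_{r,s}=h}\ch\cV_{h+rs}.
\]
Since Verma modules are multiplicity-free, each composition factor $S$ of $\cV_h$ satisfies
\[
[\cQ_d(h):S]=\max(d-e(S),0),\qquad e(S)=\#\{(r,s):h_{r,s}=h,\ [\cV_{h+rs}:S]=1\}.
\]
For $h=h_{p,q}$, the pairs with $h_{r,s}=h$ are $(kp,kq)$ for $k\geq1$. Only $k=1$ contributes to $e(\cS^3_{0,0})$, which proves (3). For $h=h_{a,b}$, the pairs are $(a+kp,b+kq)$ and $(p-a+kp,q-b+kq)$ for $k\geq0$. They give the two Verma submodules in layer $2k+1$. A factor in layer $n$ occurs in exactly $n$ of these submodules, which proves (4).
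\end{proof}

\subsection{Projective covers of the non-minimal simple modules}

\begin{Proposition}\label{prop:Steinberg}
The module $\cK_{p,q}=\cS^1_{0,0}$ is projective in $\cO^0$.
\end{Proposition}
\begin{proof}
Suppose $0\to S\to E\to\cS^1_{0,0}\to0$ is a non-split sequence in $\cO^0$ with $S$ simple.

First suppose $S\cong\cS^1_{0,0}$. By Lemma \ref{lem:ext}(3), $E$ is logarithmic. Then $L_0$ has a Jordan block of size $2$ on the lowest weight space, and $E$ is generated by one vector of this space. By Lemma \ref{lem:Q}(1) and (3), $E$ has $\cS^3_{0,0}$ as a composition factor, which is absurd.

So $S\not\cong\cS^1_{0,0}$. Since $h_{p,q}=h(0)$ is the smallest of all the weights $h(\lambda)$, Lemma \ref{lem:ext}(1) shows that $E$ is a quotient of $\cV_{p,q}$. Thus $S\cong\cS^3_{0,0}$, and the twist on $E$ is a scalar. The double braiding of $E$ with $\cG_3$ is trivial, so by balancing the twist on $E\tens\cG_3$ is a scalar as well. Hence $L_0$ is diagonalizable on $E\tens\cG_3$.

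By Lemma \ref{lem:basic}(2), $\cS^n_{0,0}\tens\cG_3\cong\cK_{1,nq}\tens\cK_{p,1}\tens\cG_3\cong\cK_{3p,nq}$. So (K2) gives
\[
\cS^1_{0,0}\tens\cG_3\cong S,\qquad S\tens\cG_3\cong\cS^1_{0,0}\oplus S\oplus\cS^5_{0,0}.
\]
Since $\cS^1_{0,0}$ is rigid, Lemma \ref{lem:pure} gives an exact sequence $0\to S\tens\cG_3\to E\tens\cG_3\to S\to0$. The quotient of $E\tens\cG_3$ by $\cS^1_{0,0}\oplus\cS^5_{0,0}$ is then a self-extension of $S$, and it splits by Lemma \ref{lem:ext}(3). Therefore some map $E\tens\cG_3\to S$ is non-zero on $S\tens\cG_3$. Its adjoint
\[
E\lra\iHom(\cG_3,S)\cong(S\tens\cG_3)'
\]
is non-zero on $S$. But the target is semisimple and $S$ is the radical of $E$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:proj_nonminimal}
The module $\cP^n_{a,b}$ is both a projective cover and an injective hull of $\cS^n_{a,b}$ in $\cO^0$.
\end{Theorem}
\begin{proof}
Let $R=X^{\tens((n-1)p+a)}\tens Y^{\tens b}$, a self-dual rigid object of $\cO^0$. The functor $\Hom(R\tens\cK_{p,q},\bullet)\cong\Hom(\cK_{p,q},R\tens\bullet)$ is exact on $\cO^0$ by Proposition \ref{prop:Steinberg}. So the direct summand $\cP^n_{a,b}$ of $R\tens\cK_{p,q}$ is projective. By Proposition \ref{prop:P}, it has simple top and socle $\cS^n_{a,b}$, and it is injective because it is self-contragredient.
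\end{proof}

\subsection{Projective covers of the minimal modules}

\begin{Theorem}\label{thm:proj_minimal}
For $1\leq a<p$ and $1\leq b<q$, the module $\cQ_3(h_{a,b})$ lies in $\cO^0$, and it is both a projective cover and an injective hull of $\cL_{a,b}$ in $\cO^0$. Its class is
\[
3[\cL_{a,b}]+2[\cS^1_{a,b}]+2[\cS^1_{p-a,q-b}]+[\cS^2_{p-a,b}]+[\cS^2_{a,q-b}].
\]
Consequently, $\cO^0$ has enough projectives and enough injectives.
\end{Theorem}
\begin{proof}
Write $L=\cL_{a,b}$, $h=h_{a,b}$, $\cM_d=\cM_d(h)$, and $\cQ_d=\cQ_d(h)$. The class of $\cQ_3$ is given by Lemma \ref{lem:Q}(4).

Let $S=\cS^n_{a',b'}$ lie in layer $n\geq1$ of $\cV_{a,b}$, and write $\cP_S=\cP^n_{a',b'}$. We apply (K4) to the four Kac modules $\cK_{np\pm a',q\pm b'}$ in \eqref{eqn:P_class}. For $n=1$, exactly $\cK_{p+a',q+b'}$ and $\cK_{p-a',q-b'}$ have a minimal factor, and in both it is $\cL_{a',b'}\cong L$. For $n=2$, only $\cK_{2p-a',q+b'}$ has one, namely $\cL_{p-a',b'}\cong L$. For $n\geq3$, none has one. Thus
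\begin{equation}\label{eqn:P_mult}
[\cP_S:L]=\max(3-n,0).
\end{equation}

Let $W$ be any object of $\cO^0$ with simple top $L$, and put $d=[W:L]$. By Lemma \ref{lem:ext}(2), all composition factors of $W$ occur in $\cV_{a,b}$. So $h$ is the lowest weight of $W$, $\dim W_{[h]}=d$, and any vector of $W_{[h]}$ outside the maximal submodule generates $W$. By Lemma \ref{lem:Q}(1), there are surjections $\cM_d\to W\to\cQ_d$. Since $\cP_S$ is the injective hull of $S$, and since $\Hom(W,\bullet)$ is left exact and $W$ has top $L$,
\begin{equation}\label{eqn:bound}
[W:S]=\dim\Hom(W,\cP_S)\leq[\cP_S:L]=\max(3-n,0),
\end{equation}
with equality if $W$ is projective. Taking $S$ in layer $1$ gives $d-1=[\cQ_d:S]\leq[W:S]\leq2$. Hence $d\leq3$, and $W$ has length at most $9$.

We may therefore choose such an object $P$ of maximal length. A non-split extension of $P$ by a simple submodule again has simple top $L$, so there is no such extension in $\cO^0$. Thus $P$ is projective, and it is a projective cover of $L$. In particular, equality holds in \eqref{eqn:bound} for $W=P$. Put $d=[P:L]$. For $S$ in layer $1$ we have $2=[P:S]\leq[\cM_d:S]=d$, so $d$ is $2$ or $3$. If $d=3$, then $P\to\cQ_3$ is a surjection between modules of length $9$, and so it is an isomorphism.

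Suppose that $d=2$, so that $P$ has length $8$. Let $N$ be the kernel of $\cM_3\to\cM_2\to P$. The modules $\cM_2=\cM_3/\epsilon^2\cM_3$ and $P$ both contain each factor of layers $0$ and $1$ exactly twice. Hence $N/\epsilon^2\cM_3$ has composition factors only in layers $n\geq2$. Let $\overline N$ be the image of $N$ in $\cQ_3$. It contains the socle $\epsilon^2\cQ_3\cong L$, and $\overline N/L$ also has composition factors only in layers $n\geq2$.

If $\overline N\neq L$, then $\overline N$ contains a submodule $E$ of length $2$ with $E/L$ in a layer $n\geq2$. This extension is non-split because $\cQ_3$ has simple socle. By Lemma \ref{lem:ext}(1), $E'$ is a quotient of $\cV_{a,b}$. This is impossible, since the maximal submodule of $\cV_{a,b}$ is generated by the singular vectors of layer $1$.

Hence $\overline N=L$. Then $\cQ_3/L$ is a quotient of $\cM_3/N=P$, so it lies in $\cO^0$. By Lemma \ref{lem:O0}(2), $\cQ_3$ lies in $\cO^0$ too. But $\cQ_3$ has simple top $L$ and length $9$, which contradicts the choice of $P$. So $d=3$ and $P\cong\cQ_3$.

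The module $\cQ_3$ is also injective, because it is self-contragredient. Together with Theorem \ref{thm:proj_nonminimal}, this shows that every simple object of $\cO^0$ has a projective cover and an injective hull. Since all objects have finite length, the last assertion follows.
\end{proof}

In \cite[Section 7]{MS1}, McRae and Sopin asked whether the projective covers of the minimal modules can be generated from $\cK_{1,2}$ and $\cK_{2,1}$. We finish by showing that they are not subquotients of sums of tensor products of these two modules.

\begin{Proposition}
If $\cL_{a,b}$ is minimal, then $\cQ_3(h_{a,b})$ is not a subquotient of any finite direct sum of modules $X^{\tens i}\tens Y^{\tens j}$.
\end{Proposition}
\begin{proof}
Let $D$ be the nilpotent part of $L_0$, which is a natural endomorphism of every object. Consider the modules $W$ such that $[D^2W:\cL_{a,b}]=0$. This class is closed under direct sums and subquotients, and it does not contain $\cQ=\cQ_3(h_{a,b})$, by Lemma \ref{lem:Q}(2). So it suffices to show that it contains every $\cT^+_r\tens\cT^-_s$.

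If $r<p$ or $s<q$, this module is a Kac module or an extension of two Kac modules, by Proposition \ref{prop:T_seq}. Then $D^2=0$. Otherwise, by \eqref{eqn:TT}, it is a direct sum of modules $\cP=\cP^n_{a',b'}$. By Lemma \ref{lem:ext}(2) and \eqref{eqn:P_mult}, $\dim\Hom(\cQ,\cP)=[\cP:\cL_{a,b}]\leq2$. Since $\cQ$ is projective and $D$ is nilpotent, $\Hom(\cQ,D^2\cP)=D^2\Hom(\cQ,\cP)=0$. That is, $[D^2\cP:\cL_{a,b}]=0$.
\end{proof}

\section{Conclusion and outlook}\label{sec:conclusion}

We have determined which Kac modules and simple modules in $\cO_{c_{p,q}}$ are rigid, decomposed the fusion products within each of these two families, and constructed all indecomposable projective objects of $\cO^0_{c_{p,q}}$. Several questions remain open.

First, Theorem \ref{thm:flat} characterizes the rigid objects but does not list them. It would be interesting to classify the indecomposable rigid objects that lie in the block of a minimal module.

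Second, \eqref{eqn:TT} shows that the two families of tilting modules share a single set of $\mathfrak{sl}_2$ Clebsch--Gordan labels. This suggests that the quotient of $\cO^0_{c_{p,q}}$ by the minimal modules is a relative tensor product of the two quantum group categories, taken over a suitably twisted copy of $\mathrm{Rep}\,SL_2$. We have not proved this. Such an equivalence would be a step towards the Kazhdan--Lusztig correspondence for $W_{p,q}$ discussed in \cite{MS2}.

Finally, one motivation for the conjecture in \cite{MS2} was to build a bulk logarithmic minimal model, as was done for $W_{2,3}$ in \cite{GRW}. Theorems \ref{thm:proj_nonminimal} and \ref{thm:proj_minimal} supply the projective objects that such a construction would start from.

\end{document}
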